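\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\calH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Strict hyperbolization in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Charney--Davis strict hyperbolization of a manifold can be carried out inside the product of that manifold with a plane. In every dimension there are hyperbolizing pieces for which the hyperbolization map lifts to a codimension-two embedding with trivial normal bundle. This strengthens the theorem of Bustamante, Reyes and Riolo that the map can be made stably tangential. As a consequence, every closed framed submanifold of dimension and codimension at least two is framed cobordant, within any neighborhood, to one admitting a metric of arbitrarily pinched negative curvature. The proof combines virtually special groups, braided covering spaces and surgery.
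\end{abstract}
\maketitle

\section{Introduction}

A hyperbolization procedure replaces a manifold by a negatively curved one and retains part of its topology. In the strict hyperbolization of Charney and Davis \cite{CD}, each cube of a cubulated $n$-manifold $\sC$ is exchanged for a copy of a \emph{hyperbolizing piece} $X$. This is a compact hyperbolic manifold with right-angled corners whose faces are arranged like those of the cube. The result is a manifold $\calH_X(\sC)$ with a degree one map
\[
g_\sC\colon \calH_X(\sC)\to\sC .
\]
Ontaneda \cite{O1} proved that if $\sC$ is a closed smoothly cubulated manifold and the faces of $X$ have large normal injectivity radius, then $\calH_X(\sC)$ has a Riemannian metric with curvature close to $-1$.

Charney and Davis showed that $g_\sC$ preserves rational Pontryagin classes, and asked whether it can preserve the stable tangent bundle. The main theorem of Bustamante, Reyes and Riolo \cite{BRR} says that it can: for suitable $X$ and every foldable smooth cubulation $\sC$, the bundles $T\calH_X(\sC)$ and $g_\sC^*T\sC$ are stably isomorphic. Equivalently, $g_\sC$ is homotopic to the projection of an embedding in $\sC\times\R^q$ with trivial normal bundle, for some $q$. General position gives $q=n+1$. We show that $q=2$ is possible in every dimension.

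Call a cube complex \emph{ordered} if each $j$-cell is identified with $\square^j=[0,1]^j$ in such a way that every face inclusion is given by inserting constant coordinates. Foldable complexes are ordered, and so are subcomplexes of a cube. Every closed smooth manifold has an ordered smooth cubulation.

\begin{theoremalpha}\label{A}
For all $n\ge1$ and $R>0$ there is an $n$-dimensional hyperbolizing piece $X$, whose faces are connected and have normal injectivity radius at least $R$, with the following property. If $\sC$ is a compact smooth $n$-manifold, possibly with boundary, with an ordered smooth cubulation, then there is a smooth embedding
\[
\calH_X(\sC)\hookrightarrow \sC\times\R^2
\]
with trivial normal bundle whose projection to $\sC$ is homotopic to $g_\sC$.
\end{theoremalpha}

As in \cite{BRR}, we use the normal smooth structures of \cite{O2,O3}. Comparing tangent bundles recovers the main theorem of \cite{BRR}. Together with Ontaneda's theorem we obtain the following.

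\begin{corollary}\label{cor:riem}
Let $N$ be a closed connected smooth manifold of dimension $n\ge2$, and let $\epsilon>0$. There is a closed connected framed submanifold $M\subset N\times\R^2$, framed cobordant to $N\times\{0\}$, which admits a metric with sectional cur\-va\-tures in $[-1-\epsilon,-1]$. The projection $f\colon M\to N$ has degree one, and $\Sigma^2f\colon\Sigma^2M_+\to\Sigma^2N_+$ has a right homotopy inverse.
\end{corollary}

A stably tangential map of degree one splits after sufficiently many suspensions, which is why it is onto in generalized homology. The corollary says that two suspensions are enough.

\subsection{Applications to submanifolds}
A framed submanifold of codimension at least two contains such a product in every tubular neighborhood. It can therefore be hyperbolized in place.

\begin{corollary}\label{cor:framed}
Let $n,q\ge2$ and $\epsilon>0$. Every closed framed $n$-dimensional submanifold of codimension $q$ is framed cobordant, within any of its neighborhoods, to one admitting a metric with sectional curvatures in $[-1-\epsilon,-1]$. In particular, every element of $\pi_{n+q}(S^q)$ is represented by a smooth map with a connected regular fiber admitting such a metric.
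\end{corollary}

Flat inputs give constant curvature.

\begin{corollary}\label{cor:flat}
If $F$ is a closed flat manifold of diagonal type and of dimension at least two, then $F\times\R^2$ contains a closed hyperbolic manifold, with trivial normal bundle, which projects to $F$ with degree one.
\end{corollary}

Codimension zero is impossible in Theorem \ref{A} for $n\ge2$, since for closed $\sC$ the embedding would be a diffeomorphism. One case remains, and we have not been able to settle it.

\begin{question}
For $n\ge3$, can $\R^2$ be replaced by $\R$ in Theorem \ref{A}?
\end{question}

Our proof needs the second normal direction to braid the sheets of a covering space.

\subsection{Charney--Davis manifolds}
A piece is obtained by cutting a closed hyperbolic manifold, called a \emph{Charney--Davis manifold} in \cite{BRR}, along hypersurfaces $Y_1,\dots,Y_n$. The cube is obtained in the same way from the torus $\T^n=\R^n/\Z^n$. Theorem \ref{A} follows from the existence of compatible embeddings of these closed manifolds. Write $d_i$ for the signed distance to $Y_i$, and let $M_0$ be a point.

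\begin{theoremalpha}\label{B}
For all $n\ge1$ and $R>0$ there are arithmetic Charney--Davis manifolds $M_k$ of dimensions $k=1,\dots,n$, and smooth embeddings $e_k\colon M_k\to\T^k\times\R^2$, such that:
\begin{enumerate}
\item each $Y_i\subset M_k$ is the preimage of $\{x_i=0\}$ and is a copy of $M_{k-1}$ on which $e_k$ restricts to $e_{k-1}$;
\item $x_i\circ e_k=\sinh d_i$ near $Y_i$, and all other coordinates of $e_k$ have vanishing normal derivative along $Y_i$;
\item all intersections of the $Y_i$ have normal injectivity radius at least $R$.
\end{enumerate}
\end{theoremalpha}

\subsection{A virtual embedding theorem}
The proof of Theorem \ref{B} is by induction on $k$. At each step an embedding is prescribed on a neighborhood $N$ of $\bigcup Y_i$, and it has to be extended to the rest of the manifold. We may pass to covers to which $N$ lifts, and the following result provides one for which this is possible. Throughout, $D$ is the closed $2$-disk.

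\begin{theoremalpha}\label{C}
Let $W$ be a compact connected oriented smooth manifold of dimension $k\ge3$, with non-empty boundary and vanishing rational Pontryagin classes. Let $N\subset\inte W$ be a compact codimension-zero submanifold with $N$ and $\partial N$ connected. Suppose that:
\begin{enumerate}
\item $N$ is a retract of $W$;
\item $W/N$ is aspherical and $\pi_1(W/N)$ is virtually compact special.
\end{enumerate}
Let $Z$ be a simply connected manifold obtained from $N\times D$ by attaching $2$-handles inside the product of $\inte N$ with an arc of $\partial D$.

Then $\pi_1(W/N)$ has a characteristic subgroup of finite index such that, for the induced cover $V'$ of $V=W\setminus\inte N$, there is a smooth embedding $V'\times D\hookrightarrow Z$. On the $a$-th copy of $\partial N\times D$ this embedding is the product of the identity of $\partial N$ with an embedding of $D$ onto a disk $D_a\subset D$, and the rest of $V'\times D$ is sent into $\inte Z$.
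\end{theoremalpha}

The proof starts from a tower of covers, each embedded in the product of the preceding one with $D$, along which torsion cohomology dies. This reduces the homotopy-theoretic embedding problem to a rational one, apart from two top-dimensional obstructions that we treat separately. The rational problem can be solved because the natural candidate for the complement is a fiberwise suspension. Surgery then produces an actual embedding.

\subsection{Related work}
The use of separability to build Charney--Davis manifolds, including the idea of cutting along a symmetric family of auxiliary hypersurfaces, comes from \cite{BRR}. The tangential information there comes from Sullivan's theorem that closed hyperbolic manifolds are virtually stably parallelizable \cite{Su}. We do not use that theorem.

Our cone-off metric follows Mosher and Sageev \cite{MS}. Covers that embed in a trivial plane bundle are the polynomial covers studied by Hansen \cite{Ha}. The last step of the proof of Theorem \ref{C} is the classical argument of Browder, Casson, Haefliger, Sullivan and Wall for realizing Poincar\'e embeddings; see \cite{Br} and \cite[\S\S11--12]{Wa}. Lemma \ref{lem:neat} uses a surgery in the style of Kervaire \cite{Ke}, and identity \eqref{eq:KV} is familiar from the Kashiwara--Vergne problem \cite{AT}.

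\subsection*{Organization of the paper}
Section \ref{sec:cubes} reviews strict hyperbolization and deduces Theorem \ref{A} from Theorem \ref{B}. Section \ref{sec:CD} proves Theorem \ref{B}, assuming Theorem \ref{C}. The corollaries are proved in Section \ref{sec:app}. The proof of Theorem \ref{C}, which is independent of the rest, occupies Section \ref{sec:emb}.

\section{Cube complexes and strict hyperbolization}\label{sec:cubes}

\subsection{Hyperbolizing pieces}
Let $B_n$ be the group of signed permutations of $n$ coordinates, and let $r_i\in B_n$ be the $i$-th sign change. A Charney--Davis manifold is a closed connected orientable hyperbolic $n$-manifold with an isometric $B_n$-action and an invariant family $Y_1,\dots,Y_n$ of connected orientable totally geodesic hypersurfaces. Each $Y_i$ is required to be a component of the fixed set of $r_i$. The $Y_i$ must meet orthogonally and have a single common point, at which $B_n$ acts in the standard way.

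Cutting along the $Y_i$ gives the piece $X$. The space $\calH_X(\sC)$ consists of one copy of $X$ for each $n$-cube of $\sC$, glued by the elements of $B_n$ that glue the cubes. The map $g_\sC$ sends each hyperbolized cell to the corresponding cube. Since cubes are convex, this property determines its homotopy class. The map has degree one and preserves $w_1$ \cite{CD}.

\subsection{Normal smooth structures}
For a smooth cubulation, Ontaneda \cite{O2,O3} chooses homeomorphisms $h_\sigma$ from round spheres to the links of the cells $\sigma$. Hemispheres are used at the boundary. Let $\hat h_\sigma$ be the radial extension of $h_\sigma$. The \emph{normal charts} are
\[
(w,p)\longmapsto\exp_p\hat h_\sigma(w),
\]
where $p$ lies in the open cell $\sigma$, or in the open hyperbolized cell, and $w$ is small. The $h_\sigma$ can be chosen so that these charts form smooth atlases on $\sC$ and on $\calH_X(\sC)$, the first being diffeomorphic to the given structure.

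The maps $\hat h_\sigma$ are Lipschitz, by induction on the codimension of $\sigma$. Indeed, away from $w=0$ the chart of $\sigma$ is smoothly compatible with the charts of larger cells. Hence $h_\sigma$ is Lipschitz, and so is its cone.

\subsection{Proof of Theorem \ref{A}}
Let $X_k$ be the piece cut from the manifold $M_k$ of Theorem \ref{B}, and put $X=X_n$. Every $j$-dimensional face of $X_k$ is a copy of $X_j$. The piece $X_1$ is an interval. For $k\ge2$, induction shows that $\partial X_k$, and hence $X_k$, is connected.

Cutting $e_k$ open gives an embedding $X_k\to\square^k\times\R^2$. It preserves open faces and restricts to $e_j$ on every $j$-dimensional face. As $\sC$ is ordered, these embeddings assemble to a continuous injection
\[
\Phi\colon\calH_X(\sC)\to\sC\times\R^2
\]
whose first component is homotopic to $g_\sC$.

By Theorem \ref{B}(2), in the normal charts of a $j$-cell $\sigma$ we have
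\[
\Phi(w,p)=\Big(\frac{\sinh|w|}{|w|}\,w,\ \ e_j(p)+\delta(\hat h_\sigma(w),p)\Big).
\]
Here $\delta(y,p)$ is continuous, is smooth on each orthant, and vanishes together with its first derivatives at $y=0$. So the Lipschitz constant of the last term tends to zero on shrinking neighborhoods of $(0,p)$. Thus $\Phi$ is strictly differentiable at $(0,p)$, with injective derivative. Every point lies in some open cell, so $\Phi$ is a $C^1$ embedding. We approximate it by a smooth one.

The normal bundle is an orientable plane bundle, because $g_\sC$ preserves $w_1$. Its Euler class is the restriction of the class in $H^2(\sC\times\R^2)$ dual to the image of $\Phi$. That class is zero, since the image misses $\sC\times\{z\}$ for large $z$. Hence the normal bundle is trivial. \qed

\section{Embedding Charney--Davis manifolds}\label{sec:CD}

In this section we prove Theorem \ref{B}, using Theorem \ref{C}.

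\subsection{The ambient lattices}
Let $\Hy^k$ be the hyperboloid model for the form $-\sqrt2\,x_0^2+x_1^2+\dots+x_k^2$. Let $\Lambda_k$ be its group of isometries with entries in $\Z[\sqrt2]$. This is a cocompact lattice containing $B_k$, and $\Lambda_{k-1}<\Lambda_k$. Hyperplanes defined over $\Q(\sqrt2)$, which we call \emph{rational}, are dense and have cocompact stabilizers.

The lattices $\Lambda_k$ are virtually compact special \cite{BHW}. We use three further facts.
\begin{enumerate}
\item[(S1)] In a hyperbolic compact special group, every quasiconvex subgroup is compact special, separable, and a retract of a subgroup of finite index \cite{HW}.
\item[(S2)] In such a group, products of finitely many quasiconvex subgroups are separable \cite{Mi}.
\item[(S3)] If a hyperbolic group splits as a finite graph of virtually compact special groups over quasiconvex subgroups, then it is virtually compact special \cite[Theorem 13.3]{Wi}.
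\end{enumerate}

We may assume that $R$ is large in terms of $n$. Fix an integer $\ell$ with $\ell^2>2(1+\cosh 2R)$. Choose a normal subgroup $\Gamma^0\lhd\Lambda_n$ of finite index that is torsion-free and compact special, consists of matrices congruent to $1$ modulo $\ell$, and has quotient of injectivity radius greater than $R$. Put $\Gamma_k^0=\Gamma^0\cap\Lambda_k$. By the congruence condition, $\Gamma^0_k$ preserves orientation and never exchanges the two sides of a rational hyperplane.

\begin{lemma}\label{lem:cong}
Let $\gamma\in\Gamma^0_k$. If $\gamma\{x_i=0\}$ and $\{x_j=0\}$ are within distance $2R$, then they are orthogonal if $i\ne j$ and equal if $i=j$.
\end{lemma}

\begin{proof}
Let $v_i$ be the $i$-th basis vector, and put $\alpha=\langle\gamma v_i,v_j\rangle-\delta_{ij}\in\ell\,\Z[\sqrt2]$. By hypothesis $|\alpha|\le1+\cosh2R$. The Galois conjugate form is positive definite, so the conjugate of $\alpha$ has absolute value at most $2$. Hence $\alpha=0$. If $i=j$, then $\gamma v_i-v_i$ is isotropic, and so it vanishes.
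\end{proof}

We will construct subgroups $\Gamma_k<\Gamma_k^0$ of finite index, normalized by $B_k$, and set $M_k=\Hy^k/\Gamma_k$. They will satisfy the following condition.
\begin{enumerate}
\item[($*$)] For $J\subset\{1,\dots,k\}$, the inclusion of the coordinate subspace $\Hy_J\cong\Hy^{|J|}$ descends to an embedding $M_{|J|}\to M_k$. The images $M_J$ satisfy $M_J\cap M_{J'}=M_{J\cap J'}$.
\end{enumerate}
Then $M_k$ is a Charney--Davis manifold, and Theorem \ref{B}(3) follows from Lemma \ref{lem:cong}.

For $k=1$, take $\Gamma_1=\Gamma^0_1$, and let $e_1$ be a diffeomorphism onto $\T^1\times\{0\}$ that equals $\sinh d_1$ near $Y_1$. For the rest of the section, let $k\ge2$ and assume that $\Gamma_j$ and $e_j$ have been constructed for $j<k$.

\subsection{The union of the hypersurfaces}
For each proper subset $J\subset\{1,\dots,k\}$ take a copy $M_J$ of $M_{|J|}$, and glue these along the embeddings in ($*$). Call the result $U$. It has a $B_k$-action and a natural map to $\Hy^k/\Gamma_k^0$, which lifts to a developing map $\wt U\to\Hy^k$.

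\begin{lemma}\label{lem:U}
The developing map is an injective quasi-isometric embedding, and $\wt U$ is contractible.
\end{lemma}

\begin{proof}
For $y\in U$, let $J$ be the smallest set with $y\in M_J$. For $r\le R$, call $B(y,r)$ \emph{conical} if, for each proper $I\supset J$, the $r$-ball about $y$ in $M_I$ meets the coordinate hypersurfaces of $M_I$ only in disks through $y$. A conical ball is contractible. It develops bijectively onto the union of $k-|J|$ orthogonal hyperplanes through the center of a ball in $\Hy^k$, and distances shrink by a factor of at most $2$.

Suppose that $B(y,r)$ is not conical, and lift $y$ to $\tilde y\in\Hy_J$. In some $\Hy_I$, a translate of a hyperplane $\{x_i=0\}$ passes within $r$ of $\tilde y$ without containing it. By Lemma \ref{lem:cong}, we have $i\in J$, and the translate is orthogonal to $\{x_j=0\}$ for all $j\in I\setminus J$. Its nearest point to $\tilde y$ therefore lies in $\Hy_J$. This point projects to some $y'\in M_{J\setminus\{i\}}$, and $B(y,r)\subset B(y',2r)$. Iterating, we see that every ball of radius $r\le2^{-k}R$ lies in a conical ball of radius at most $2^kr$.

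So geodesics of $\wt U$ develop to paths that are $2$-bi-Lipschitz at scale $2^{-k}R$. Apply the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}. For large $R$, the developing map is a bi-Lipschitz embedding with quasiconvex image, and the constants do not depend on $R$.

A map $S^j\to\wt U$ with $j\le k$ extends by coning to a disk in a uniform neighborhood of $\wt U$. Triangulate the disk finely, send its interior vertices to nearest points of $\wt U$, and extend over the skeleta inside conical balls. All radii involved are bounded independently of $R$. Hence $\wt U$ is $k$-connected. As it has dimension $k-1$, it is contractible.
\end{proof}

Thus $H=\pi_1U$ is a quasiconvex subgroup of infinite index in $\Gamma_k^0$, normalized by $B_k$. The space $U$ embeds in $\Hy^k/H$ as a deformation retract.

\subsection{Coning off}
We now place $U$ in a manifold to which Theorem \ref{C} applies.

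\begin{proposition}\label{prop:W}
There is a $B_k$-invariant convex region $\wt W\subset\Hy^k$, bounded by a non-empty family of disjoint mirrors of reflections in $\Lambda_k$, and a subgroup $H<G<\Gamma_k^0$, normalized by $B_k$ and acting cocompactly on $\wt W$, such that:
\begin{enumerate}
\item $U$ embeds in the interior of $W=\wt W/G$ as a retract;
\item $W/U$ is aspherical and has virtually compact special fundamental group.
\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $\Hy^k/H$ is conformally compact. Let $S$ be its conformal boundary. Near infinity its metric is $dt^2+e^{2t}g_t$, where the metrics $g_t$ on $S$ converge smoothly to a metric $g_\infty$ as $t\to\infty$ \cite[\S5]{GL}.

Choose $t_0$ so large that $U$ lies in the compact core $\{t\le t_0\}$ and $(S,4e^{2t_0}g_\infty)$ is $\mathrm{CAT}(1)$. The cone metric
\[
dt^2+4e^{2t_0}\sinh^2(t-t_0)\,g_\infty,\qquad t\ge t_0,
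\]
is then $\mathrm{CAT}(-1)$ \cite[II.3.14]{BH}. Both metrics have the form $dt^2+e^{2t}(g_\infty+o(1))$, with error small in $C^2$. For large $t_1$ we can therefore interpolate between them on $[t_1-1,t_1]$, keeping the curvature below $-1/2$. So collapsing $\{t\le t_0\}$ to a point gives a locally $\mathrm{CAT}(-1/2)$ space, whose metric is unchanged outside $L=\{t\le t_1\}$. Let $\wt L\subset\Hy^k$ be the preimage of $L$.

Choose rational hyperplanes $P_1,\dots,P_s$ bounding small open half-spaces whose $H$-translates cover the domain of discontinuity of $H$. Take each closed half-space disjoint from $\wt L$ and from its other $H$-translates. The complement $\wt O$ of all these open half-spaces is convex and $H$-cocompact.

Next choose a $\Lambda_k$-translate $P_0$ of a coordinate hyperplane very close to a generic point of the domain of discontinuity. Its translates under $HB_k$ are then pairwise disjoint and disjoint from $\wt O$.

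Let $F$ and $F'$ range over $\wt L$, $\wt O$, $P_1,\dots,P_s$ and the $bP_0$ with $b\in B_k$. Let $S_F$ be $H$ in the first two cases, and the stabilizer of $F$ in $\Gamma^0_k$ otherwise. The elements $\gamma\in\Gamma^0_k$ with $F\cap\gamma F'\ne\emptyset$ form finitely many double cosets of $S_F$ and $S_{F'}$. By (S2) there is a finite index normal subgroup $\Gamma'\lhd\Lambda_k$, contained in $\Gamma_k^0$, such that $\Gamma=\Gamma'H$ satisfies
\[
\gamma\in\Gamma,\quad F\cap\gamma F'\neq\emptyset\quad\Longrightarrow\quad\gamma\in S_FHS_{F'} .
\]
By (S1) we may also assume that $\Gamma$ retracts onto $H$.

Consequently $\wt O/H$ embeds in $\Hy^k/\Gamma$. Each $P_j$ projects to an embedded two-sided hypersurface missing $L$. The $bP_0$ project to disjoint embedded hypersurfaces missing $\wt O/H$. Cut along the latter, and let $W$ be the component containing $U$. Since $U$ is aspherical and $G=\pi_1W$ retracts onto $H$, we obtain (1).

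The space $W/U$ is homotopy equivalent to $\overline W=W/\{t\le t_0\}$, which is compact and locally $\mathrm{CAT}(-1/2)$. It is therefore aspherical with hyperbolic fundamental group. Cut $\overline W$ successively along the images of $P_1,\dots,P_s$. All the pieces and cutting loci are locally convex, so each cut is a splitting over quasiconvex subgroups.

The last piece containing the cone point comes from a convex set between $\wt L$ and $\wt O$. It has fundamental group $H$ before coning, so it is simply connected. The other last pieces have fundamental groups that are quasiconvex in $\Gamma$. Now (2) follows from (S1) and (S3).
\end{proof}

We will need to close up covers of $W$. Let $W'\to W$ be induced by a characteristic subgroup of finite index in $\pi_1(W/U)$. Then $G'=\pi_1W'$ contains $H$ and is normalized by $B_k$. Let $\mathcal R<\Lambda_k$ be generated by the reflections in $\partial\wt W$, and put
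\begin{equation}\label{eq:Gamma}
\Gamma_k=(\mathcal R\cap\Gamma_k^0)\rtimes G' .
\end{equation}
This group has finite index in $\Gamma^0_k$ and is normalized by $B_k$.

Since $\Gamma_k^0$ is normal, $G'$ acts trivially on the finite group $\mathcal R/(\mathcal R\cap\Gamma_k^0)$. So $M_k$ is a union of copies of $W'$ indexed by this finite group, in which the copies of each boundary component are glued in pairs by the identity. The space $U$ embeds in the base copy, so ($*$) holds.

\subsection{The embedding near $U$}
The maps $e_j$ with $j<k$ define an embedding $e\colon U\to\T^k\times\R^2$.

\begin{lemma}\label{lem:ext}
The map $e$ extends to a smooth embedding of a neighborhood of $U$ in $\Hy^k/H$ that satisfies Theorem \ref{B}(2).
\end{lemma}

\begin{proof}
Near $Y_i$ define the coordinate $x_i$ to be $\sinh d_i$. This agrees with $e$, because the hypersurfaces are orthogonal.

Consider a point lying on exactly the $Y_i$ with $i\in I$, and let $\pi_i$ be the local orthogonal projections onto them. These commute. Extend each remaining coordinate $u$ by $\big(1-\prod_{i\in I}(1-\pi_i^*)\big)u$. This expression involves only the values of $u$ on $U$ and restricts to $u$ there. By induction it has vanishing normal derivatives.

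Patch the local extensions with a partition of unity. They agree on $U$, so the condition on derivatives persists. The result is injective on $U$ and has injective derivative along $U$. Hence it is an embedding near $U$.
\end{proof}

Let $\square'\subset\inte\square^k$ be a slightly smaller cube with rounded corners, and let $\T'=\T^k\setminus\inte\square'$. Then $N=e^{-1}(\T'\times\R^2)$ is a regular neighborhood of $U$. Its boundary is connected, being made of copies of $X_{k-1}$ in the pattern of $\partial\square^k$.

Let $\B$ be the $(k+2)$-ball obtained as the product of $\square'$ with a large disk in $\R^2$. A \emph{filling} will mean a compact manifold with boundary $\partial N$, neatly embedded in $\B$ by an extension of $e|_{\partial N}$. Our task is to make $M_k\setminus\inte N$ a filling. We first do this for $N$ itself.

\begin{lemma}\label{lem:neat}
If $k\ge3$, then $N$ can be made a filling whose complement has fundamental group $\Z$.
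\end{lemma}

\begin{proof}
The torus $\T^k$ embeds in $\R^{k+1}$. Taking a connected sum with $\square'\times\{0\}$ embeds $\T'$ neatly in $\square'\times\R$, by the identity on the boundary. So $\T'\times\R^2$ embeds in $\square'\times\R^2$, again by the identity on the boundary. Composing with $e$ makes $N$ a filling.

Let $E$ be its exterior, so that $H_1(E)=\Z$. Kill the commutator subgroup of $\pi_1E$ by surgery on finitely many circles. Frame them so that $\B$ becomes its connected sum $\B'$ with copies of $S^2\times S^k$. The new exterior $E'$ has fundamental group $\Z$, so $H_2(E')$ is spherical. It maps onto $H_2(\B')$, because $H_2(\B',E')\to H_1(E')$ is an isomorphism.

Represent a basis of $H_2(\B')$ by disjoint framed $2$-spheres in $E'$, and do surgery on them. As $k+2\ge5$, the exterior still has fundamental group $\Z$, and the ambient manifold becomes contractible. After a connected sum with a homotopy sphere, performed in the exterior, it is diffeomorphic to $\B$ relative to the boundary.
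\end{proof}

\subsection{Proof of Theorem \ref{B}}
If $k=2$, take $W'=W$ in \eqref{eq:Gamma}. Then $e(\partial N)=\partial\square'\times\{0\}$. The surface $M_2\setminus\inte N$ is a disk with handles, so it can be made a filling.

Let $k\ge3$. Write the filling of Lemma \ref{lem:neat} as $N^+=N\cup(\partial N\times[0,1])$. Its normal bundle is trivial. Choose a tubular neighborhood $N^+\times D_0$ in which the push-off of every loop has linking number zero with $N^+$. These push-offs are then null-homotopic in the exterior.

Choose disjoint disks $D,D'\subset D_0$, with $D$ meeting $\partial D_0$ in an arc. By general position we can attach $2$-handles to $N\times D$, inside the exterior, to obtain a simply connected $Z\subset\B$ as in Theorem \ref{C}.

Hyperbolic manifolds have vanishing rational Pontryagin classes. So by Proposition \ref{prop:W}, Theorem \ref{C} provides a cover $W'$ and an embedding $V'\times D\to Z$. Define $M_k$ by \eqref{eq:Gamma}.

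Let $M^\circ$ be $M_k$ with the interiors of all copies of $N$ removed. It is a union of copies of $V'$, and it embeds in $V'\times D$ as follows. Away from a collar of $\partial W'$, send the copies to distinct slices $V'\times\{z\}$. Over the collar $Y\times[0,1]$ of a boundary component $Y$, join the paired slices by the products of $Y$ with disjoint arcs in $[0,1]\times D$.

So $M^\circ$ embeds in $Z$ with boundary $\partial N\times\{z_0,\dots,z_s\}$, where $z_0$ corresponds to the base copy of $N$. Choose distinct points $z'_1,\dots,z'_s\in D'$. In $[0,1]\times D_0$ choose disjoint arcs, one from $(0,z_0)$ to $(1,0)$ and one from $(0,z_a)$ to $(0,z_a')$ for each $a\ge1$.

Take the union of $M^\circ$, the products of $\partial N$ with these arcs, and the caps $N\times\{z'_a\}$. This is a filling diffeomorphic to $M_k\setminus\inte N$ relative to the boundary. After adjusting collars, it extends $e|_N$ to the required embedding $e_k$. \qed

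\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:riem}]
Take a smooth triangulation of $N$ with vertex set $\mathcal V$. Let $\sC\subset[0,1]^{\mathcal V}$ consist of the points whose support is a simplex and whose largest coordinate is $1$. Radial projection makes $\sC$ an ordered smooth cubulation of $N$.

Take $X$ from Theorem \ref{A}, with $R$ large in terms of $\sC$ and $\epsilon$. Then $M=\calH_X(\sC)$ embeds in $N\times\R^2$. It has the required metric by \cite{O1}, where no curvature condition is imposed on the cubulation.

Let $N'=N\times\{z\}$, with $z$ large. Since $f$ has degree one, $M$ and $N'$ are dual to the same class in $H^2_c(N\times\R^2)$. So there is a map from the complement of $M\cup N'$ to $S^1$ that is constant near infinity and has degrees $1$ and $-1$ on their meridians. A regular fiber gives a compact cooriented hypersurface with boundary $M\cup N'$.

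This hypersurface frames $M$ and $N'$. The framing of $N'$ is homotopic to the product framing, since the product of $N$ with a ray joins $N'$ to infinity and misses $M$. Pushing the hypersurface into $N\times\R^2\times[0,1]$ gives a framed cobordism from $M$ to $N'$.

Let $c\colon\Sigma^2N_+\to\Sigma^2M_+$ be the Pontryagin--Thom collapse. The cobordism, with its projection to $N$, gives a homotopy from $\Sigma^2f\circ c$ to the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:framed}]
Apply Corollary \ref{cor:riem} to each component $N$, inside a tubular neighborhood $N\times\R^2\times\R^{q-2}$. For the last statement, every element of $\pi_{n+q}(S^q)$ is represented by a connected framed submanifold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
By \cite[\S\S4--5]{BRR}, $F$ has a foldable smooth cubulation whose hyperbolization, with its normal smooth structure, is a hyperbolic manifold for every piece $X$. Apply Theorem \ref{A}.
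\end{proof}

\section{Braided covers and surgery}\label{sec:emb}

It remains to prove Theorem \ref{C}. We keep its notation and put $m=k+2\ge5$.

\subsection{Braided covers}
A finite cover $Y'\to Y$ of a finite complex is \emph{braided} if it lifts to an embedding $Y'\to Y\times\inte D$. This property is preserved by pullback and by passing to a component. It is preserved by composition, since the second embedding can be placed in a thin tube around the first. Every finite cover of a graph is braided, because permutations lift to braids.

For a group with a finite classifying space, we call a finite index subgroup braided if its cover is. Preimages and finite intersections of braided subgroups are braided.

\begin{lemma}\label{lem:raag}
Every finite index subgroup of a finitely generated right-angled Artin group $A$ contains a braided subgroup.
\end{lemma}

\begin{proof}
We may assume that the given subgroup $K$ is normal. Let $\rho\colon A\to A'$ be the retraction killing one standard generator. By induction, $A'\cap K$ contains a braided subgroup $A''$ of $A'$. Then $\rho^{-1}(A'')$ is braided in $A$.

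The group $A$ is an HNN extension of $A'$. The subgroup $\rho^{-1}(A'')$ acts transitively on the vertices of the Bass--Serre tree, with stabilizer $A''$. So its quotient by the normal closure of $A''$ is a finitely generated free group. Since $K$ is normal and contains $A''$, the subgroup $K\cap\rho^{-1}(A'')$ is pulled back from this free group. It is therefore braided in $\rho^{-1}(A'')$, and hence in $A$.
\end{proof}

\begin{lemma}\label{lem:tower}
There are characteristic subgroups $G_1>G_2>\cdots$ of finite index in $\pi_1(W/N)$ such that $G_{i+1}$ is braided in $G_i$, and $\varinjlim H^q(G_i;\Z)$ is a $\Q$-vector space for all $q\ge2$.
\end{lemma}

\begin{proof}
Take $G_1$ characteristic and compact special. It is a retract of a finite index subgroup of a right-angled Artin group \cite{HW}. By Lemma \ref{lem:raag}, every finite index subgroup of $G_1$ contains a braided one. Intersecting its finitely many images under the automorphisms of $\pi_1(W/N)$ makes it characteristic. This gives a cofinal sequence $(G_i)$ with the first property.

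Right-angled Artin groups are good in the sense of Serre \cite{Lo}, and goodness passes to finite index subgroups and to retracts. Hence $\varinjlim H^q(G_i;\Z/p)=0$ for all primes $p$ and all $q\ge1$. The Bockstein sequence gives the second property.
\end{proof}

\subsection{A model for the complement}
Enlarge $N$ to a regular neighborhood of its union with an arc from $\partial N$ to $\partial W$. This does not change its diffeomorphism type or the hypotheses (1) and (2), so we keep the name $N$. Let $r\colon W\to N$ be a retraction.

Let $Q$ be the closure of $W\setminus N$, and put $\partial_0Q=Q\cap N$ and $\partial_1Q=Q\cap\partial W$. Then $\partial_0Q$ is $\partial N$ minus an open disk. The manifold $V$ is recovered from $Q$ by attaching $\partial N\times[0,1]$ along $\partial_0Q$.

Let $Q_i\to Q$ be the cover induced by $G_i$, which is trivial over $\partial_0Q$. Put
\[
A_i=Q_i\times D,\qquad \partial_0A_i=\partial_0Q_i\times D,\qquad\partial_1A_i=(Q_i\times S^1)\cup(\partial_1Q_i\times D).
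\]
The braidings give embeddings $A_{i+1}\subset A_i\setminus\partial_1A_i$. They are products over $\partial_0Q$, because they are pulled back from covers of $W/N$.

Let $d$ be the degree of $Q_1\to Q$. Choose disjoint disks $D_1,\dots,D_d\subset\inte D$, and identify $\partial_0A_1$ with $\bigsqcup_a\partial_0Q\times D_a\subset\partial Z$. It suffices to embed some $A_i$ in $Z$ relative to $\partial_0A_i$. The collars $\partial N\times[0,1]$ can then be restored inside a collar of $\partial Z$.

Extend the inclusion of $\partial_0A_1$ to a map $f\colon A_1\to N\times D\subset Z$ whose first component is induced by $r$. Let $C_1$ be the union of $\partial_1A_1$ with the mapping cylinder of $f\colon Q_1\times\{1\}\to Z$, where $1\in S^1$. Put
\[
Z^*=A_1\cup C_1,\qquad C_i=C_1\cup\overline{A_1\setminus A_i},\qquad C_\infty=\varinjlim C_i .
\]
Then $f$ extends to a homotopy equivalence $Z^*\to Z$, and $Z^*=A_i\cup_{\partial_1A_i}C_i$ for every $i$.

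Every component of $Q_i$ meets $\partial_1Q_i$. So $A_i$ is built on $\partial_0A_i$ from handles of index at most $m-3$, and dually on $\partial_1A_i$ from handles of index at least $3$. Hence $(Z^*,C_i)$ is $2$-connected, and $C_i$ is simply connected. Excision and duality give
\begin{equation}\label{eq:hom}
H_j(Z^*,C_\infty)=\varinjlim H^{m-j}(Q_i,\partial_0Q_i).
\end{equation}
For $q\ge2$ we have $H^q(Q_i,\partial_0Q_i)=H^q(G_i)$. So the group \eqref{eq:hom} is a $\Q$-vector space for $j\le m-2$. It is torsion-free for $j=m-1$, and zero for $j\ge m$.

Let $K$ be the closure of $\partial Z\setminus\partial_0A_1$. Its boundary lies in $\partial_1A_1\subset C_1$. The manifolds $Z$ and $\partial_0A_1$ both have spines of codimension at least $3$. Hence $K$ is simply connected and $H_2(K)\to H_2(Z)$ is onto.

From now on we replace maps by fibrations where needed. A \emph{lift} will mean a lift of the inclusion $K\to Z$ that extends the given map on $\partial K$.

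\subsection{The rational problem}
Let $C_1^\Q\to Z$ be the fiberwise rationalization of $C_1\to Z$.

\begin{proposition}\label{prop:rat}
There is a lift $K\to C_1^\Q$.
\end{proposition}

\begin{proof}
Let $E\to Z$ be the fibration with section associated with $Q_1\cup_{\partial_1Q_1}Z$. Its fiber $F$ is connected. By construction, $C_1$ is the fiberwise suspension of $E$.

For a finite complex $L$ over $Z$, let $\mathcal G(L)$ be the fundamental group of the space of sections of $C_1^\Q$ over $L$, based at the given section. The Postnikov tower of $C_1^\Q\to Z$ consists of principal fibrations with rational fibers. So $\mathcal G(L)$ is nilpotent and uniquely divisible. Let $\mathfrak g(L)$ be its Malcev Lie algebra.

The $a$-th copy of $\partial_0Q$ in $Q_1$ defines a section of $E$ over $\partial N$, equal to the given section on the missing disk. Its suspension is an element $\iota_a\in\mathcal G(\partial N)$. The map prescribed on $\partial K$ extends over the product of the missing disk with $D_a$, and it then represents $\iota_a$ on $\partial N\times\partial D_a$. Put $\xi_a=\log\iota_a$ and $\xi=\sum_a\xi_a$.

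\smallskip\noindent
\emph{Step 1: $\xi$ is the restriction of an element of $\mathfrak g(N)$.}
Let $\psi$ be the fiberwise self-map of degree two in the suspension coordinate. Then $\psi_*\iota_a=\iota_a^2$. So $\xi$ lies in $\mathfrak g_2(\partial N)$, where the subscript denotes the generalized eigenspace of $\psi_*$ for the eigenvalue $2$.

Let $J\to Z$ be obtained by applying the reduced free $\Q$-vector space functor to the fibers $\Sigma F$. Let $h(L)$ be the fundamental group of its space of sections over $L$. We claim that the Hurewicz map induces an isomorphism $\mathfrak g_2(L)\to h(L)$.

The rational homotopy of $\Sigma F$ is a free graded Lie algebra. Its abelianization is $\wt H_*(\Sigma F;\Q)$, on which $\psi$ acts by $2$. So $\psi$ acts by $2^l$ on the $l$-th quotient of the lower central series. Hence the generalized eigenspace for $2$ in $\pi_j(\Sigma F)\otimes\Q$ maps isomorphically to $\wt H_j(\Sigma F;\Q)$.

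Let $S_j$ be the space of sections over $L$ of the $j$-th Postnikov stage, and put $\Pi_j=\pi_j(\Sigma F)\otimes\Q$. For $i\ge1$ there is an exact sequence of groups
\[
\pi_{i+1}S_{j-1}\to H^{j-i}(L;\Pi_j)\to\pi_iS_j\to\pi_iS_{j-1}\to H^{j-i+1}(L;\Pi_j).
\]
Passing to Malcev Lie algebras and to generalized eigenspaces preserves exactness. Comparing with the same sequences for $J$, the claim follows from the five lemma and induction on $j$.

It remains to extend the image of $\xi$ in $h(\partial N)$ over $N$. The group $h(L)$ is the degree zero cohomology of $L$ with coefficients in the reduced rational chains of the fibers of $E$. By Poincar\'e duality on $N$, the obstruction to extension lies in $H_{k-1}(E|_N,N;\Q)$. It is the sum of the classes of the $d$ sections $\partial N\to E|_N$.

The retraction $r$ gives a map $(Q_1,\partial_1Q_1)\to(E|_N,N)$, and this sum is the image of $[\partial_0Q_1]\in H_{k-1}(Q_1,\partial_1Q_1)$. That class is the boundary of the fundamental class of $Q_1$, so it vanishes.

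\smallskip\noindent
\emph{Step 2: there are $g_a\in\mathcal G(\partial N)$ such that}
\begin{equation}\label{eq:KV}
\exp\xi=\prod_{a=1}^d g_a\,\iota_a\,g_a^{-1}.
\end{equation}
Work in the nilpotent Lie algebra generated by the $\xi_a$. With $g_a=1$, the identity holds modulo commutators. Suppose that it holds modulo the $l$-th term of the lower central series, where $l\ge2$. Modulo the next term, the error can be written as $\sum_a[\eta_a,\xi_a]$, with each $\eta_a$ in the $(l-1)$-st term. Replacing $g_a$ by $\exp(\eta_a)g_a$ removes it. After finitely many steps we obtain \eqref{eq:KV}.

\smallskip\noindent
\emph{Step 3: construction of the lift.}
Let $I\subset\partial D$ be an arc such that $N\times I$ misses the $2$-handles. Over $N\times I$, use a loop of sections whose restriction to $\partial N$ represents $\exp\xi$. Such a loop exists by Step 1. Outside $(N\times I)\cup(\partial N\times D)$, use the given section.

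What remains is $\partial N\times(D\setminus\bigcup\inte D_a)$. A section over it is a map from a disk with $d$ holes to the space of sections over $\partial N$. The outer loop must be $\exp\xi$ and the inner loops must be the $\iota_a$. Such a map exists by \eqref{eq:KV}.
\end{proof}

\subsection{The integral problem}

\begin{proposition}\label{prop:int}
For large $i$ there is a lift $K\to C_i$.
\end{proposition}

\begin{proof}
Since $K$ is compact, it suffices to lift to $C_\infty$. Let $C'\to Z$ be the fiberwise rationalization of $C_\infty\to Z$. Proposition \ref{prop:rat} gives a lift $s\colon K\to C'$.

We have $H_*(Z,C')=H_*(Z,C_\infty)\otimes\Q$. By \eqref{eq:hom}, $H_*(C',C_\infty)$ is therefore concentrated in degree $m-2$, where it is the divisible torsion group
\[
T=H_{m-1}(Z^*,C_\infty)\otimes\Q/\Z .
\]
So the homotopy fiber $\mathcal F$ of $C_\infty\to C'$ is $(m-4)$-connected, with $\pi_{m-3}\mathcal F=T$. Put $\pi=\pi_{m-2}\mathcal F$.

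Since $\dim K=m-1$, there are two obstructions to lifting $s$. The first lies in $H^{m-2}(K,\partial K;T)=H_1(K;T)=0$. The second lies in $H^{m-1}(K,\partial K;\pi)=\pi$. We show that its indeterminacy is all of $\pi$.

Both $T/2T$ and $T\otimes T$ vanish. So the Eilenberg--MacLane space $K(T,m-3)$ has no homology in degrees $m-2$ and $m-1$. It follows that $\pi=H_{m-2}(\mathcal F)$. Since $H_{m-1}(C',C_\infty)=0$, the differential
\[
d_2\colon H_2(C';T)\to H_{m-2}(\mathcal F)=\pi
\]
of the Serre spectral sequence is onto.

Let $C''\to C'$ be the first Postnikov stage, a principal $K(T,m-3)$-fibration, and let $\kappa\in H^{m-1}(C'';\pi)$ be the next Postnikov invariant. By the K\"unneth formula, the action $K(T,m-3)\times C''\to C''$ pulls $\kappa$ back to $1\times\kappa$ plus a class given by a pairing $T\otimes H_2(C'')\to\pi$. Restricting to $2$-spheres identifies this pairing with $\pm d_2$.

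So changing the lift to $C''$ by $u\in H^{m-3}(K,\partial K;T)$ changes the second obstruction by $\pm d_2s_*(u\cap[K])$. The kernel of $H_2(C')\to H_2(Z)$ is divisible, so $H_2(C';T)=H_2(Z;T)$. As $H_2(K)\to H_2(Z)$ is onto, every element of $\pi$ arises in this way.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Fix $i$ as in Proposition \ref{prop:int}. For all $j\ge i$, add to $C_j$ the mapping cylinder of the lift, relative to $\partial K$. Then $Z^*$ contains $\partial Z=K\cup\partial_0A_1$, and there is a homotopy equivalence
\[
\phi\colon Z\to Z^*=A_j\cup C_j
\]
that is the identity on $\partial Z$. Since $Z^*$ and $A_j$ satisfy Poincar\'e duality, so does the simply connected space $C_j$, with boundary $\partial_1A_j\cup\overline{\partial Z\setminus\partial_0A_j}$.

By transversality, $\phi$ restricts to a degree one normal map over $A_j$ that is the identity over $\partial_0A_j$. Its normal invariant $\eta_j\in[A_j/\partial_0A_j,G/O]$ is the restriction of $\eta_i$. We claim that $\eta_j=0$ for large $j$.

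Up to sign, the image of $\eta_i$ in $KO(Q_i,\partial_0Q_i)$ is the difference of $TA_i$ and $f^*TZ$. This class is pulled back from
\[
[TW]-[r^*TN]\in KO(W,N)=KO(Q,\partial_0Q).
\]
The identifications over $\partial_0Q$ used in these two classes differ by a reflection in a trivial summand, which has no effect. The group $KO(W,N)$ injects into $KO(W)$, because $N$ is a retract. The class has finite order there, because the rational Pontryagin classes vanish.

So $\eta_i$ is rationally trivial, and it lifts to the homotopy fiber of $G/O\to(G/O)_\Q$. This fiber is simply connected and has torsion homotopy groups. By Lemma \ref{lem:tower}, every class in $H^q(Q_j,\partial_0Q_j)$ with torsion coefficients and $q\ge2$ dies further up the tower. Killing the finitely many obstructions in turn proves the claim.

Fix $j$ with $\eta_j=0$. The normal map over $A_j$ is normally cobordant, relative to $\partial_0A_j$, to the identity. Extend this to a normal cobordism relative to $\partial Z$. It runs from $\phi$ to a map $A_j\cup E\to A_j\cup C_j$ that is the identity on $A_j$ and sends a manifold $E$ to $C_j$.

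The cobordism has dimension $m+1\ge6$ and maps to $Z^*\times[0,1]$. The map is a homotopy equivalence over the part of the boundary complementary to $C_j\times\{1\}$. Both $C_j$ and $Z^*$ are simply connected. By the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa}, surgery on $E$ and on the interior makes the map a homotopy equivalence of triads.

We obtain a simply connected $h$-cobordism, relative to $\partial Z$, from $Z$ to a manifold $A_j\cup E'$. By the $h$-cobordism theorem, these manifolds are diffeomorphic relative to $\partial Z$. Hence $A_j$ embeds in $Z$ relative to $\partial_0A_j$, as required. \qed

\end{document}
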